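\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\dr}{\,\frac{\mathrm{d}r}{r}}
\DeclareMathOperator{\re}{Re}

\title[The fractional Atkinson--Brezis--Peletier theorem]{The Atkinson--Brezis--Peletier theorem for the fractional Brezis--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider radial solutions, of arbitrary sign and energy, to
\[
\begin{cases}
(-\Delta)^s u=\lambda u+|u|^{2^*_s-2}u&\text{in }B,\\
u=0&\text{in }\R^n\setminus B,
\end{cases}
\]
where $s\in(0,1)$, $B$ is the unit ball of $\R^n$, $n\ge2$, and $2^*_s=\frac{2n}{n-2s}$. We prove that for $n\le 6s$ and small $\lambda$ none of them changes sign, so that the known existence range $n>6s$ is optimal. For $n\le6s$ we also show that the energy is bounded when $\lambda$ is bounded, and that a blowing-up sequence carries exactly one bubble. For $n<6s$ we determine all the values of $\lambda$ at which blow-up occurs.
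\end{abstract}

\maketitle

\section{Introduction}
Let $s\in(0,1)$, let $n\ge2$ and let $B$ be the unit ball of $\R^n$. We are concerned with the radial solutions to the fractional Brezis--Nirenberg problem
\begin{equation}\label{BN}
\begin{cases}
(-\Delta)^s u=\lambda u+|u|^{2^*_s-2}u&\text{in }B,\\
u=0&\text{in }\R^n\setminus B,
\end{cases}
\end{equation}
where $\lambda\ge0$ and $2^*_s:=\frac{2n}{n-2s}$.
\medskip

For the Laplacian, Cerami, Solimini and Struwe \cite{CSS} found radial sign-changing solutions for all small $\lambda>0$ when $n\ge7$. Atkinson, Brezis and Peletier \cite{ABP} discovered that there are none when $3\le n\le6$ (see also \cite{AY}, and \cite{IP} for general domains). In these dimensions the radial branches blow up at special values of $\lambda$. These are the numbers $(j-\frac12)^2\pi^2$ if $n=3$, zero and the radial eigenvalues if $n=4,5$, and twice the modulus of the weak limit at the origin if $n=6$ (see \cite{ABP,AGGPV}).

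For $s\in(0,1)$, Servadei and Valdinoci \cite{SV} solved \eqref{BN} for small $\lambda>0$ when $n\ge4s$. Cora and Iacopetti \cite[Theorem 3.7]{CI1} obtained radial sign-changing solutions for all small $\lambda>0$ when $n>6s$. In \cite{CI1,CI2} they studied the bubble-tower shape of those of least energy, for \eqref{BN} and for the slightly subcritical problem. By analogy with \cite{ABP}, they remark in \cite[Sect.~1]{CI2} that radial sign-changing solutions to \eqref{BN} may fail to exist when $n\le6s$. As far as we know this question has remained open for every $s\in(0,1)$. The related results we are aware of either construct particular solutions in low dimensions \cite{GLPY} or analyze the blow-up of positive ones \cite{DK,DIS}.

The proofs in \cite{ABP,AY} use the radial ODE and work on one nodal region at a time. Neither tool is available for \eqref{BN}. Moreover, a nonexistence theorem has to cover solutions with any energy and any number of nodes, so one cannot start from a decomposition into finitely many bubbles. Even the case $\lambda=0$ is not immediate: the Pohozaev identity of \cite{RS2} gives $u/(1-|x|)^s=0$ on $\partial B$, but Hopf's lemma does not apply to functions which change sign (see \cite[Sect.~1]{HS}).
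\medskip

Our first result answers the question.

\begin{theorem}\label{T1}
Let $s\in(0,1)$ and $2\le n\le6s$. There exists $\lambda_*=\lambda_*(n,s)>0$ such that Problem \eqref{BN} has no radial sign-changing solution for $\lambda\in[0,\lambda_*)$.
\end{theorem}

Hence, for $n\ge2$, radial sign-changing solutions exist for arbitrarily small $\lambda>0$ if and only if $n>6s$. The second result describes the loss of compactness at every value of $\lambda$. The energy bound in it is a conclusion, not an assumption.

\begin{theorem}\label{T2}
Let $s\in(0,1)$ and $2\le n\le6s$. Let $u_k$ be radial solutions to \eqref{BN} with $\lambda=\lambda_k\to\bar\lambda\in[0,+\infty)$. Then $(u_k)_k$ is bounded in $H^s(\R^n)$. If in addition $|u_k|_\infty\to+\infty$, and the signs are chosen so that $u_k(0)\ge0$, then:
\begin{itemize}
\item[(i)] $u_k(0)\to+\infty$;
\item[(ii)] up to a subsequence $\|u_k-U_{\mu_k}-\bar u\|_s\to0$, where $U_{\mu_k}$ is the standard bubble \eqref{bubble} with $U_{\mu_k}(0)=u_k(0)$, and $\bar u$ is a radial solution to \eqref{BN} with $\lambda=\bar\lambda$;
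\item[(iii)] if $n<6s$ then $\bar u\equiv0$;
\item[(iv)] if $n=6s$ then $\bar\lambda=-2\bar u(0)$.
\end{itemize}
\end{theorem}

In particular, radial bubble towers do not occur in these dimensions. Let us call $\bar\lambda$ a \emph{blow-up value} if there is a sequence as above with $|u_k|_\infty\to+\infty$. In Theorem \ref{T3} we show that, for $4s\le n<6s$, the blow-up values are exactly $0$ and the radial Dirichlet eigenvalues. For $n<4s$ they are exactly the zeros of a Robin function, which interlace with these eigenvalues. For $n=6s$ we only prove the necessary condition (iv). We do not treat $n=1$, where symmetry does not prevent concentration away from the origin.
\medskip

We start from the point of view of \cite{CI2}. There, H\"older estimates and radial symmetry force the blow-up to take place at the center \cite[Lemma 4.3]{CI2}, the profile seen at the center is one bubble, and a change of sign costs the energy of a second one \cite[Lemma 4.4]{CI2}. Accordingly, we subtract from an arbitrary radial solution the truncated bubble with the same value at the origin, and we estimate the remainder $w$. The estimate (Proposition \ref{P:main}) holds with no information on the energy, and for $n\le6s$ it leaves no room for a second bubble.

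To obtain it we test the equation for $w$ with $|x|^{\beta-n}(x\cdot\nabla w+\kappa w)$. Weighted multipliers go back to \cite{BrN} in the local case. For $\beta=\kappa=0$ the positivity of the resulting quadratic form corresponds to the monotonicity formula of Cabr\'e and Sire \cite{CS} and of Frank, Lenzmann and Silvestre \cite{FLS}. We show, through the Mellin transform, that positivity persists for values of $\kappa$ large enough to compensate for the lack of convexity of $t\mapsto|t|^{2^*_s-2}t$. This is what allows us to ignore the nodal set altogether.
\medskip

Section 2 collects the notation and some preliminary facts. Section 3 contains the weighted identities. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5, and the blow-up values are determined in Section 6.

\section{Notation and preliminary results}
From now on $2\le n\le6s$. We write $A:=(-\Delta)^s$, $r=|x|$, and
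\[
\gamma:=\frac{n-2s}2,\quad p:=2^*_s-1,\quad p_*:=\frac{p+1}p,\quad f(t):=|t|^{p-1}t,\quad F(t):=\frac{|t|^{p+1}}{p+1}.
\]
Thus $\gamma(p-1)=2s$, $\gamma(p+1)=n$, $\gamma\le2s$ and $p\ge2$.

\subsection{Functional setting, regularity}
The Fourier transform is unitary and $|\cdot|_q$ is the $L^q$-norm. The space $\D^s(\R^n)$ is the completion of $C_c^\infty(\R^n)$ for the norm $\|u\|_s^2=\int|\xi|^{2s}|\hat u|^2\de\xi$, with scalar product $(\cdot,\cdot)_s$. The best constant in $S_s|u|_{p+1}^2\le\|u\|_s^2$ is $S_s$. We let $X^s_0(B)$ be the subspace of functions vanishing outside $B$, and $\X$ its radial part. Solutions are always weak solutions in $X_0^s(B)$.

We denote by $K:L^{p_*}(B)\to X^s_0(B)$ the inverse of $A$. The eigenvalues of $A$ in $\X$ are $\Lambda_1<\Lambda_2\le\dots$, with $L^2$-orthonormal eigenfunctions $\varphi_j$. We use the following known facts.
\begin{itemize}
\item[(R1)] Solutions to \eqref{BN} and eigenfunctions are bounded \cite[Theorem 3.2]{IMS}. They satisfy $\|u\|_{C^{0,s}(\R^n)}\le C|Au|_{L^\infty(B)}$ and $|\nabla u|\le C_u(1-r)^{s-1}$ in $B$ \cite[Proposition 1.1, Corollary 1.6]{RS1}.
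\item[(R2)] If $g\in L^q(B)$ with $q>\frac n{2s}$, then $Kg$ is continuous \cite[Proposition 1.4]{RS3}.
\item[(R3)] There is $\tau_0=\tau_0(n,s)>0$ with the following property. If $R\ge1$, $v\in X^s_0(B_R)$, $|v|\le1$, $|Av|\le2$ in $B_R$ and $|v(y)|=1$, then $|v|\ge\frac12$ in $B_{\tau_0}(y)$.
\end{itemize}
For (R3), compare $v$ with the barrier of \cite[Lemma 2.6]{RS1} on exterior tangent unit balls. This gives $|v|\le C(n,s)\,\mathrm{dist}(\cdot,\partial B_R)^s$. Hence $y$ lies at a definite distance from $\partial B_R$, and the interior H\"older estimate \cite[Proposition 2.3]{RS1} applies.

If $u\in\X$ solves \eqref{BN} with $\lambda<\Lambda_1$, testing with $u^\pm$ and using $(u^+,u^-)_s\le0$ gives
\begin{equation}\label{lower}
|u^\pm|_{p+1}^{p+1}\ge\big((1-\lambda/\Lambda_1)S_s\big)^{\frac n{2s}}\qquad\text{whenever }u^\pm\not\equiv0.
\end{equation}

\subsection{Truncated bubbles}
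For a suitable $b=b(n,s)>0$, the standard bubbles
\begin{equation}\label{bubble}
U_\mu(x):=b\Big(\frac{\mu}{\mu^2+r^2}\Big)^\gamma,\qquad\mu>0,
\end{equation}
satisfy $AU_\mu=U_\mu^p$ in $\R^n$ and $|U_\mu|_{p+1}^{p+1}=S_s^{n/2s}$. Moreover $-2\gamma U_\mu\le rU_\mu'\le0$. Fix a radial $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ in $B_{1/2}$, and set
\[
V_\mu:=\eta U_\mu,\qquad \varrho_\mu:=f(V_\mu)-AV_\mu=(\eta^p-1)U_\mu^p+A\big((1-\eta)U_\mu\big).
\]
Let $\omega(\mu):=\min\{\mu,\mu^{-1}\}^\gamma$. In $\{r\ge\frac12\}$, the function $U_\mu$ and each of its derivatives are $O(\omega(\mu))$. Therefore
\begin{equation}\label{res}
\|\varrho_\mu\|_{C^1(\overline B)}\le C\omega(\mu)\qquad\text{for all }\mu>0.
\end{equation}
We also need the derivatives with respect to $\log\mu$, namely
\[
Z_\mu:=\mu\partial_\mu U_\mu=\gamma\,\frac{r^2-\mu^2}{r^2+\mu^2}\,U_\mu,\qquad W_\mu:=\eta Z_\mu,\qquad\dot\varrho_\mu:=\mu\partial_\mu\varrho_\mu=f'(V_\mu)W_\mu-AW_\mu .
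\]
Let $\Phi:=b\,r^{-2\gamma}$ and $\varrho_0:=A((1-\eta)\Phi)$. Then $U_\mu\le\mu^\gamma\Phi$ and $U_\mu\le b\,r^{-\gamma}$. As $\mu\to0^+$ we have $\|U_\mu-V_\mu\|_s+\|Z_\mu-W_\mu\|_s\to0$ and
\begin{equation}\label{limits}
\begin{aligned}
\mu^{-\gamma}(V_\mu,W_\mu)&\to(\eta\Phi,\gamma\eta\Phi)&&\text{pointwise in }B\setminus\{0\},\\
\mu^{-\gamma}(\varrho_\mu,\dot\varrho_\mu)&\to(\varrho_0,\gamma\varrho_0)&&\text{uniformly in }B.
\end{aligned}
\end{equation}
A direct computation gives, with some $c>0$,
\begin{equation}\label{Dmu}
D(\mu):=\int_BV_\mu W_\mu\de x=(1+o(1))\cdot
\begin{cases}
s|U_1|_2^2\,\mu^{2s}&\text{if }n>4s,\\
c\,\mu^{2s}|\log\mu|&\text{if }n=4s,\\
\gamma|\eta\Phi|_2^2\,\mu^{2\gamma}&\text{if }n<4s.
\end{cases}
\end{equation}
Letting $\mu\to0^+$ in the equation for $\mu^{-\gamma}U_\mu$ we find $A\Phi=c_0\delta_0$, where $c_0:=\int_{\R^n}U_1^p\de x$. Thus $A(\eta\Phi)=c_0\delta_0-\varrho_0$. Testing with mollifications of $\eta\Phi$ and using (R2), we obtain
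\begin{equation}\label{rep}
c_0v(0)=\int_B(g\,\eta\Phi+v\varrho_0)\de x\qquad\text{if }v=Kg,\ g\in L^q(B),\ q>\tfrac n{2s}.
\end{equation}

\subsection{An elementary inequality}
For $v\ge0$ and $w\in\R$ set
\[
E(v,w):=F(v+w)-F(v)-f(v)w,\qquad N(v,w):=\partial_vE=f(v+w)-f(v)-f'(v)w .
\]
Then $\partial_wE=f(v+w)-f(v)$ and, since $p\ge2$,
\begin{equation}\label{elem}
\begin{gathered}
w\,\partial_wE\ge2^{1-p}|w|^{p+1},\qquad|N|\le C(v^{p-2}w^2+|w|^p),\\
|f(v+w)-f(v)-f(w)|\le C(v^{p-1}|w|+v|w|^{p-1}).
\end{gathered}
\end{equation}
If $f$ were convex, $N$ would be nonnegative. The next lemma measures by how much this fails.

\begin{lemma}\label{L:conv}
For all $v\ge0$ and $w\in\R$ we have $-2\gamma\,vN(v,w)\le\frac{4s}7\,w\,\partial_wE(v,w)$.
\end{lemma}
\begin{proof}
By homogeneity we may take $v=1$. If $1+w\ge0$ then $N\ge0$. If $1+w=-\theta<0$, then
\[
-N=\theta^p-p\theta-(p-1),\qquad w\,\partial_wE=(1+\theta)(1+\theta^p)\ge\theta^{p+1}.
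\]
The function $\theta^{-1}-p\theta^{-p}$ is largest when $\theta^{p-1}=p^2$, where it equals $(p-1)p^{-\frac{p+1}{p-1}}$. Since $\log p\ge2\frac{p-1}{p+1}$, this is at most $(p-1)e^{-2}\le\frac{p-1}7$. Finally, $2\gamma(p-1)=4s$.
\end{proof}

\section{A family of weighted Pohozaev identities}
In this section we prove the identities on which the paper rests. We recall (see e.g. \cite{DKK}) that, for $-n<\re z<2s$ and $x\neq0$,
\begin{equation}\label{symbol}
A|x|^z=m(z)|x|^{z-2s},\qquad m(z):=2^{2s}\,\frac{\Gamma(s-\frac z2)\,\Gamma(\frac n2+\frac z2)}{\Gamma(-\frac z2)\,\Gamma(\gamma+\frac z2)}.
\end{equation}
We have $m(-2\gamma-z)=m(z)$, and $m>0$ on the line $\re z=-\gamma$. By Stirling's formula, for fixed $\sigma\in(-n,2s)$,
\begin{equation}\label{stirling}
m(\sigma+i\xi)=|\xi|^{2s}+O\big((1+|\xi|)^{2s-1}\big).
\end{equation}
For $\kappa\in\R$ we define the even function
\[
q_{\sigma,\kappa}(\xi):=-\re\big[(\sigma+\kappa-i\xi)\,m(\sigma+i\xi)\big].
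\]
We first determine its sign in the two cases that we need.

\begin{lemma}\label{L:symbol}
\begin{itemize}
\item[(i)] If $0\le\kappa<s$, then $\inf_\R q_{s,\kappa}>0$.
\item[(ii)] There exists $\kappa_0>\frac{2s}{p+1}$ such that $q_{0,\kappa_0}\ge0$ in $\R$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $z=\sigma+i\xi$ with $\sigma\in\{0,s\}$ and $\xi=2y>0$. The function
\[
\vartheta(t):=\operatorname{Im}\frac{\Gamma'}{\Gamma}(t+iy)=\sum_{k\ge0}\frac y{(t+k)^2+y^2}
\]
is positive and decreasing for $t\ge0$, and $\int_x^{x+1}\vartheta=\arctan\frac yx$. Since
\[
-m(z)=2^{2s-1}z\,\frac{\Gamma(s-\frac z2)}{\Gamma(1-\frac z2)}\,\frac{\Gamma(\frac n2+\frac z2)}{\Gamma(\gamma+\frac z2)},
\]
we can write
\begin{equation}\label{phase}
\begin{gathered}
q_{\sigma,\kappa}(\xi)=|z+\kappa|\,|m(z)|\cos\big(\Theta+\arg z-\arg(z+\kappa)\big),\\
\Theta:=\int_{s-\sigma/2}^{1-\sigma/2}\vartheta+\int_{(n+\sigma)/2-s}^{(n+\sigma)/2}\vartheta>0 .
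\end{gathered}
\end{equation}

(i) Let $\sigma=s$. As $n\ge2$ and $\vartheta$ decreases, $\Theta\le\int_{s/2}^{1+s/2}\vartheta=\arg z$. The angle in \eqref{phase} is thus positive and at most $2\arg z-\arg(z+\kappa)<\pi$. Hence
\[
q_{s,\kappa}(\xi)\ge\frac{|m(z)|}{|z|^2}\re\big[z^2(\bar z+\kappa)\big]\ge(s-\kappa)|m(z)|.
\]
On the line $\re z=s$ the function $|m|$ has no zeros and tends to infinity, so (i) follows.

(ii) Let $\sigma=0$. By \eqref{phase} it suffices to find $x>\frac s{p+1}$, independent of $y$, such that $\Theta\le\arctan\frac yx$. We then take $\kappa_0=2x$. If $n\ge3$ the choice $x=\frac s2$ works, because
\[
\Theta\le\int_{s/2}^{1-s/2}\vartheta+\int_{1-s/2}^{1+s/2}\vartheta .
\]
If $n=2$ then $\frac s{p+1}=\frac12s(1-s)$, and we choose $x:=\frac34s(1-s)$. Let $\delta:=\min\{s,1-s\}>x$. Let $\Psi$ be the even $1$-periodic function equal to $\min\{t,\delta,1-t\}$ on $[0,1]$; its mean is $s(1-s)$. We have
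\[
\frac\pi2-\Theta=\int_0^\delta\vartheta-\int_{1-\delta}^1\vartheta=\int_0^\infty\frac{y\,\Psi'(t)}{t^2+y^2}\de t,\qquad\frac\pi2-\arctan\frac yx=\int_0^x\frac{y}{t^2+y^2}\de t .
\]
Subtracting and integrating by parts twice, we get
\[
\arctan\frac yx-\Theta=\int_0^\infty\frac{8yt\,M(t)}{(t^2+y^2)^3}\de t,\qquad M(L):=\int_0^Lt\big(\Psi(t)-\min\{t,x\}\big)\de t .
\]
Now $M(0)=0$, and $M'<0$ exactly on the intervals $(k-x,k+x)$ with $k\ge1$ an integer. Using $\Psi(k-t)=\Psi(t)$ we compute
\[
M(k+x)=\frac{k^2}2\big(s(1-s)-x\big)-\frac k2x^2\ge\frac{kx}2\Big(\frac13-x\Big)>0 .
\]
Hence $M\ge0$, and (ii) is proved.
\end{proof}

For radial $w$ let $T_\sigma w(t):=e^{-\sigma t}w(e^t)$. By \eqref{symbol} and Fourier inversion, radial functions $w,v\in C_c^\infty(\R^n\setminus\{0\})$ satisfy
\begin{equation}\label{parseval}
\int_0^\infty r^{2s-2\sigma}(Aw)\,v\dr=\int_\R m(\sigma+i\xi)\,\widehat{T_\sigma w}\;\overline{\widehat{T_\sigma v}}\de\xi .
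\end{equation}
Take $\sigma=-\gamma$ and recall that $C_c^\infty(\R^n\setminus\{0\})$ is dense in $\D^s(\R^n)$. It follows that $\|w\|_s$ is equivalent to $\|T_{-\gamma}w\|_{H^s(\R)}$ on $\X$.

\begin{proposition}\label{P:poh}
Let $G=G(r,w)\in C^1([0,1]\times\R)$ with $G(\cdot,0)=0$. Let $w\in\X\cap C(\R^n)$ satisfy $Aw=G_w(r,w)$ and $|\nabla w|\le C(1-r)^{s-1}$ in $B$. Let $\sigma\in(-n,s]$, and assume that $w(0)=0$ if $\sigma\ge0$. Set $\phi:=T_\sigma w$ and $\beta:=2s-2\sigma$. Then $\phi\in H^s(\R)\cap W^{1,1}(\R)$, the limit
\[
d_\sigma(w):=\lim_{h\to0^+}\int_\R\frac{1-\cos h\xi}h\,|\xi|^{2s}|\hat\phi|^2\de\xi\ \ge0
\]
exists, and for every $\kappa\in\R$
\begin{equation}\label{poh}
\int_\R q_{\sigma,\kappa}|\hat\phi|^2\de\xi+d_\sigma(w)=\int_0^1r^\beta\big[\beta G+rG_r-\kappa wG_w\big](r,w(r))\dr .
\end{equation}
\end{proposition}
\begin{proof}
The function $\phi=e^{-(\sigma+\gamma)t}T_{-\gamma}w$ lies in $H^s_{loc}\cap W^{1,1}_{loc}$ and vanishes for $t\ge0$. Both $\phi$ and $\phi'$ decay exponentially at $-\infty$. Hence $\phi\in H^s(\R)\cap W^{1,1}(\R)$.

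Let $g(t):=e^{(2s-\sigma)t}G_w(e^t,w(e^t))$, which belongs to $L^2\cap L^\infty(-\infty,0)$. We claim that
\begin{equation}\label{weak}
\int_{-\infty}^0g\chi\de t=\int_\R m(\sigma+i\xi)\,\hat\phi\,\overline{\hat\chi}\de\xi
\end{equation}
for every real $\chi\in H^s(\R)$ vanishing on $(0,\infty)$. Choose radial $w_k\in C_c^\infty(\R^n\setminus\{0\})$ with $T_\sigma w_k\to\phi$ in $H^s(\R)$. Since $-n<\sigma<2s$, the Cauchy--Schwarz inequality gives $w_k\to w$ in $L^1((1+|x|)^{-n-2s}\de x)$. Thus $Aw_k\to Aw$ as distributions, and \eqref{parseval} yields \eqref{weak} for $\chi\in C_c^\infty(-\infty,0)$. The general case follows by translating $\chi$ to the left and mollifying.

For $h>0$ we may take $\chi=\frac1h(\phi(\cdot+h)-\phi)+(\sigma+\kappa)\phi$. As $h\to0^+$, the left-hand side of \eqref{weak} tends to
\[
\int_{-\infty}^0g\,\big(\phi'+(\sigma+\kappa)\phi\big)\de t=\int_0^1r^\beta G_w\,(rw'+\kappa w)\dr .
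\]
Writing $G_ww'=\frac{\mathrm d}{\mathrm dr}G(r,w(r))-G_r$ and integrating by parts, we see that this is the opposite of the right-hand side of \eqref{poh}. There are no boundary terms, because $w(1)=0$ and either $\beta>0$ or $w(0)=0$.

The right-hand side of \eqref{weak} equals
\[
\re\int_\R m(\sigma+i\xi)\Big(\frac{e^{-ih\xi}-1}h+\sigma+\kappa\Big)|\hat\phi|^2\de\xi .
\]
By \eqref{stirling} and dominated convergence, this is
\[
-\int_\R\frac{1-\cos h\xi}h|\xi|^{2s}|\hat\phi|^2\de\xi-\int_\R q_{\sigma,\kappa}|\hat\phi|^2\de\xi+o(1),
\]
and the conclusion follows.
\end{proof}

We draw two consequences. The first is a version in the ball of \cite[Theorem 1]{FLS}; see \cite{FW} and the references therein for related results on eigenfunctions.

\begin{lemma}\label{L:origin}
Nontrivial radial solutions to \eqref{BN} and radial eigenfunctions do not vanish at the origin. In particular each $\Lambda_j$ is simple in $\X$, and we may assume that $\varphi_j(0)>0$.
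\end{lemma}
\begin{proof}
Suppose that such a function vanishes at the origin, and apply \eqref{poh} with $\sigma=s$, $\kappa=0$. Here $\beta=0$ and $G_r=0$, so the right-hand side is zero. By Lemma \ref{L:symbol}(i) the function is trivial.
\end{proof}

\begin{lemma}\label{L:zero}
For $\lambda=0$ the only radial solution to \eqref{BN} is $u\equiv0$.
\end{lemma}
\begin{proof}
We apply \eqref{poh} twice, with $G=F(w)$. First let $\sigma=-\gamma$ and $\kappa=\gamma$. Then $q_{\sigma,\kappa}=0$, and the right-hand side vanishes because $\beta=n=\kappa(p+1)$. Hence $d_{-\gamma}(u)=0$. As $\phi=T_{-\gamma}u\in W^{1,1}(\R)$, we also have $|\phi(\cdot+h)-\phi|_2^2=o(h)$. Therefore
\[
\|\phi(\cdot+h)-\phi\|_{H^s(\R)}^2=o(h).
\]
This property is preserved under multiplication by a smooth function which is bounded together with its derivatives. Since $T_{s-n}u=e^{nt/2}\phi$ and $\phi=0$ for $t\geq0$, we infer that $d_{s-n}(u)=0$.

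Now let $\sigma=s-n$ and $\kappa=2\gamma$. The right-hand side of \eqref{poh} vanishes again, because $\beta=2n=\kappa(p+1)$. From $m(-2\gamma-z)=m(z)$ we get $q_{s-n,2\gamma}=-q_{s,0}$, which is negative by Lemma \ref{L:symbol}(i). Hence $u\equiv0$.
\end{proof}

\section{A priori estimates and nonexistence of radial sign-changing solutions}
In this section we prove Theorem \ref{T1}. Given a radial solution $u$ to \eqref{BN} with $u(0)>0$, we define $\mu>0$ by $U_\mu(0)=u(0)$, and we set
\[
w:=u-V_\mu,\qquad Y_1:=\Big(\int_0^1r^{-2s}w^2\dr\Big)^{\frac12},\qquad Y_2:=\int_0^1r^{2s}|w|^{p+1}\dr .
\]
Since $w(0)=0$, both quantities are finite. Note that $Y_2$ is a constant multiple of $\int_B|w|^{p+1}\Phi\de x$, so that $|w|_{p+1}^{p+1}\le CY_2$. We often drop the subscript $\mu$. The following is our main estimate.

\begin{proposition}\label{P:main}
Let $\lambda_0>0$. There is $C=C(n,s,\lambda_0)$ such that, for all $\lambda\in[0,\lambda_0]$ and all radial solutions with $u(0)>0$,
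\[
Y_1\le C\min\{\mu,1\}^{-\gamma/2},\qquad Y_2\le C\big(\lambda+\omega(\mu)\big),\qquad\|u\|_s\le C .
\]
If $n\le4s$ we also have $Y_1\le C$.
\end{proposition}
\begin{proof}
Put $\nu:=\min\{\mu,1\}$ and $\zeta:=\lambda V+\varrho$. By \eqref{res}, $|\zeta|+r|\zeta'|\le C(\lambda U+\omega)$. By (R1), Proposition \ref{P:poh} applies to $w$ with
\[
G(r,w)=E(V(r),w)+\tfrac\lambda2w^2+\zeta(r)w .
\]
For this choice
\begin{equation}\label{integrand}
\beta G+rG_r-\kappa wG_w\le\big[\beta E+rV'N-\kappa w\,\partial_wE\big]+\lambda\big(\tfrac\beta2-\kappa\big)w^2+C(\lambda U+\omega)|w| .
\end{equation}
For $a>0$ let $I_a^2:=\int_0^1r^{2a-1}U^2\de r$. Then $I_a^2\le C\nu^{2a-2\gamma}+C\nu^{2\gamma}\int_\nu^1r^{2a-4\gamma-1}\de r$. Hence $I_a\le C\nu^\theta$ whenever $\theta\le a-\gamma$ and $\theta<\gamma$. The assumption $n\le6s$, that is $\gamma\le2s$, gives
\begin{equation}\label{Ia}
I_s\le C\nu^{-\gamma/2},\qquad I_{3s}\le C\nu^{\gamma/2},\qquad\nu^s\le\nu^{\gamma/2}.
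\end{equation}
Moreover $I_s\le C$ if $n\le4s$.
\medskip

\noindent\textbf{Step 1.} \emph{We have $Y_1\le C(\lambda I_s+\omega)$.}

Take $\sigma=s$, $\beta=0$ and $\kappa=\frac{3s}4$. Write $rV'=\eta rU'+r\eta'U$. The first summand lies in $[-2\gamma V,0]$, so Lemma \ref{L:conv} gives $\eta rU'N\le\frac{4s}7w\,\partial_wE$. The second is supported in $\{r\ge\frac12\}$, where $U\le C\omega$. Since $\frac47<\frac34$, by \eqref{elem} and Young's inequality the bracket in \eqref{integrand} is at most
\[
-c|w|^{p+1}+C\omega(\omega^p+|w|^p)\mathbf 1_{\{r\ge1/2\}}\le C\omega^{p+1}\mathbf 1_{\{r\ge1/2\}} .
\]
The term in $w^2$ is nonpositive, and $Y_1=|T_sw|_2$. Thus \eqref{poh}, Lemma \ref{L:symbol}(i) and the Cauchy--Schwarz inequality give
\[
Y_1^2\le C\omega^2+C(\lambda I_s+\omega)Y_1 .
\]
This proves Step 1, and with it both bounds on $Y_1$ in the statement.
\medskip

\noindent\textbf{Step 2.} \emph{We have $Y_2\le C(\lambda+\omega)$.}

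Take $\sigma=0$, $\beta=2s$ and $\kappa=\kappa_0$. We claim that
\[
2sE+rV'N-\kappa_0w\,\partial_wE\le-c|w|^{p+1}+CU^{p-1}w^2 .
\]
By homogeneity we may assume that $U=1$, and then $V$ and $rV'$ are bounded. The left-hand side is $O(w^2)$ for bounded $w$, and it equals $(\frac{2s}{p+1}-\kappa_0)|w|^{p+1}+O(|w|^p)$ for large $|w|$. The claim follows from $\kappa_0>\frac{2s}{p+1}$.

In $B$ we have $U^{p-1}\le C\nu^{2s}r^{-4s}$. By Lemma \ref{L:symbol}(ii) the left-hand side of \eqref{poh} is nonnegative. Hence \eqref{integrand} and H\"older's inequality give
\[
Y_2\le C\Big(\nu^{2s}Y_1^2+\lambda I_{3s}Y_1+\lambda Y_2^{\frac2{p+1}}+\omega Y_2^{\frac1{p+1}}\Big).
\]
By Step 1 and \eqref{Ia} we have $\nu^{\gamma/2}Y_1\le C(\lambda+\omega)$, so the first two terms are at most $C(\lambda+\omega)^2$. It follows that $Y_2\le C$, and then that $Y_2\le C(\lambda+\omega)$.
\medskip

Finally, $|u|_{p+1}\le|U|_{p+1}+|w|_{p+1}\le C$ and $\|u\|_s^2=\lambda|u|_2^2+|u|_{p+1}^{p+1}$.
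\end{proof}

Next we show that the value at the center controls the whole solution. We use the annulus argument of Cora and Iacopetti \cite[Lemma 4.3]{CI2}.

\begin{lemma}\label{L:center}
Let $u_k$ be radial solutions to \eqref{BN} with $\lambda=\lambda_k$. If $(\lambda_k)_k$ and $(u_k(0))_k$ are bounded, then so is $(|u_k|_\infty)_k$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:origin} we may assume that $u_k(0)>0$. The truncated bubbles are bounded by $u_k(0)$, so Proposition \ref{P:main} gives $\int_B|u_k|^{p+1}\Phi\de x\le C$.

Suppose that $M_k:=|u_k|_\infty\to+\infty$ along a subsequence. Set $R_k:=M_k^{1/\gamma}$ and $\tilde u_k(y):=M_k^{-1}u_k(y/R_k)$. Then $A\tilde u_k=\lambda_kR_k^{-2s}\tilde u_k+f(\tilde u_k)$ in $B_{R_k}$. Choose $y_k$ with $|\tilde u_k(y_k)|=1$. By (R3) and radial symmetry, for large $k$ we have $|\tilde u_k|\ge\frac12$ in the set $\{||y|-|y_k||<\tau_0\}$. The measure of this set is at least $c|y_k|^{n-1}$, while $|\tilde u_k|_{p+1}=|u_k|_{p+1}\le C$. As $n\ge2$, the sequence $(y_k)_k$ is bounded. But then
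\[
\int_B|u_k|^{p+1}\Phi\de x=R_k^{2\gamma}\int_{\R^n}|\tilde u_k|^{p+1}\Phi\de y\ge cR_k^{2\gamma}\to+\infty,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{L:small}
If $u_k$ are nontrivial radial solutions to \eqref{BN} with $\lambda=\lambda_k\to0$, then $|u_k(0)|\to+\infty$.
\end{lemma}
\begin{proof}
Otherwise, by Lemma \ref{L:center} and (R1), a subsequence converges uniformly, and weakly in $\X$, to a radial solution with $\lambda=0$. The limit is nontrivial by \eqref{lower}, against Lemma \ref{L:zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume that there are radial sign-changing solutions $u_k$ with $\lambda_k\to0$. By Lemma \ref{L:small} we may suppose that $u_k(0)\to+\infty$, that is $\mu_k\to0$. Proposition \ref{P:main} gives $|u_k-V_{\mu_k}|_{p+1}\to0$. Hence $\limsup_k|u_k|_{p+1}^{p+1}\le S_s^{n/2s}$. On the other hand, \eqref{lower} gives $\liminf_k|u_k|_{p+1}^{p+1}\ge2S_s^{n/2s}$. This is a contradiction.
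\end{proof}

\section{Asymptotic analysis of blowing-up radial solutions}
In this section we prove Theorem \ref{T2}. The conditions on the limit come from testing the equation with $W_\mu$. For $w\in\X$ and $u=V_\mu+w$, set
\[
J(\lambda,\mu,w):=\int_B\big(\lambda u+f(u)\big)W\de x-(u,W)_s,
\]
so that $J=0$ when $u$ solves \eqref{BN}. By the definitions of $\varrho$ and $\dot\varrho$,
\begin{equation}\label{J}
J(\lambda,\mu,w)=\lambda D(\mu)+\int_B\big(N(V,w)+\lambda w+\varrho\big)W\de x+\int_Bw\,\dot\varrho\de x .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
The energy bound follows from Lemma \ref{L:origin} and Proposition \ref{P:main}, and (i) follows from Lemma \ref{L:center}. Thus $\mu_k\to0$. We write $U_k,V_k,W_k,\varrho_k$ for the corresponding functions, and $w_k:=u_k-V_k$.
\medskip

\noindent\textbf{Step 1.} \emph{Proof of} (ii).

Up to a subsequence, $u_k$ and $w_k$ converge weakly in $\X$ and a.e. to the same function $\bar u$, which solves \eqref{BN} with $\lambda=\bar\lambda$. The bound on $Y_2$ gives $\int_{B_\delta}|w_k|^{p+1}\de x\le C\delta^{2\gamma}$. Moreover $T_{-\gamma}w_k$ is bounded in $H^s(\R)$, which embeds compactly in $L^{p+1}_{loc}(\R)$ because $\frac1{p+1}=\frac12-\frac sn>\frac12-s$. Hence $w_k\to\bar u$ in $L^{p+1}(B)$.

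The functions $V_k$ are bounded in $L^{p+1}$ and tend to zero uniformly away from the origin. By \eqref{elem} it follows that
\[
Aw_k=f(V_k+w_k)-f(V_k)+\lambda_ku_k+\varrho_k\to f(\bar u)+\bar\lambda\bar u\quad\text{in }L^{p_*}(B).
\]
So $w_k\to\bar u$ in $\X$, which is (ii).
\medskip

\noindent\textbf{Step 2.} \emph{The functions $\mu_k^{-\gamma}(N(V_k,w_k)+\lambda_kw_k)W_k$ are uniformly integrable in $B$.}

By \eqref{elem} they are bounded in modulus by
\[
C(|w_k|+|w_k|^p)\Phi+C\mu_k^{-\gamma}U_k^{p-1}w_k^2 .
\]
The first term is uniformly integrable, since $\Phi\in L^1(B)$ and $\int_B|w_k|^{p+1}\Phi\de x\le C$. If $p=2$ it controls the second term. If $p>2$ we show that the second term tends to zero in $L^1(B)$.

Let $2<p<3$. Then $a:=\frac{(p-2)(p+1)}{p-1}\in(0,p-1)$, so that $r^{-a\gamma}\Phi\in L^1(B)$. By H\"older's inequality and dominated convergence,
\[
\mu_k^{-\gamma}\int_BU_k^{p-1}w_k^2\de x\le\int_BU_k^{p-2}w_k^2\,\Phi\de x\le C\Big(\int_BU_k^a\,\Phi\de x\Big)^{\frac{p-1}{p+1}}\to0 .
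\]
Let $p\ge3$, that is $n\le4s$. Then $Y_1\le C$, and $U_k^{p-1}\le C\mu_k^{2s}r^{-4s}$ gives
\[
\int_BU_k^{p-1}w_k^2\de x\le C\mu_k^{2s}Y_1^2=o(\mu_k^\gamma).
\]

\noindent\textbf{Step 3.} \emph{Proof of} (iii) \emph{and} (iv).

We divide the equation $J(\lambda_k,\mu_k,w_k)=0$ by $\mu_k^\gamma$. By \eqref{J}, \eqref{limits}, Vitali's theorem and \eqref{rep},
\[
-\lim_{k\to\infty}\frac{\lambda_kD(\mu_k)}{\mu_k^\gamma}=\gamma\int_B\big((f(\bar u)+\bar\lambda\bar u)\eta\Phi+\bar u\varrho_0\big)\de x=\gamma c_0\bar u(0).
\]
If $n<6s$ the limit is zero by \eqref{Dmu}. Then $\bar u(0)=0$, and $\bar u\equiv0$ by Lemma \ref{L:origin}. If $n=6s$ we have $\gamma=2s$ and $c_0=|U_1|_2^2$, so the identity reads $-s\bar\lambda c_0=2sc_0\bar u(0)$.
\end{proof}

\section{Characterization of the blow-up values}
In this section $n<6s$. Hence $p>2$ and $\Phi\in L^{p_*}(B)$, and the first limit in \eqref{limits} holds in $L^{p_*}(B)$. For $\lambda\notin\{\Lambda_j\}_j$ let $\psi_\lambda\in\X$ solve
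\[
(A-\lambda)\psi_\lambda=\lambda\eta\Phi+\varrho_0\quad\text{in }B .
\]
Then $\mathcal G_\lambda:=\eta\Phi+\psi_\lambda$ satisfies $(A-\lambda)\mathcal G_\lambda=c_0\delta_0$ in $B$ and vanishes outside $B$. If $n<4s$ we have $\Phi\in L^2(B)$ and $2>\frac n{2s}$. So by (R2) we can define the \emph{Robin function}
\[
\mathcal R(\lambda):=\psi_\lambda(0)=\lim_{x\to0}\big(\mathcal G_\lambda(x)-\Phi(x)\big).
\]

\begin{lemma}\label{L:robin}
Let $n<4s$ and $\Lambda_0:=0$. In each interval $(\Lambda_{j-1},\Lambda_j)$, $j\geq1$, the function $\mathcal R$ is continuous and strictly increasing, and it has exactly one zero.
\end{lemma}
\begin{proof}
By \eqref{rep} and the equation for $\psi_\lambda$, we have $c_0v(0)=\int_B\mathcal G_\lambda(A-\lambda)v\de x$ for all $v\in\X$ with $Av\in L^2(B)$. Taking $v=\varphi_j$ gives $\int_B\mathcal G_\lambda\varphi_j\de x=c_0\varphi_j(0)/(\Lambda_j-\lambda)$. Taking $v=\psi_\lambda-\psi_0$, for which $(A-\lambda)v=\lambda\mathcal G_0$, and using Parseval's identity, we find
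\[
\mathcal R(\lambda)=\mathcal R(0)+c_0\sum_{j\ge1}\varphi_j(0)^2\Big(\frac1{\Lambda_j-\lambda}-\frac1{\Lambda_j}\Big).
\]
The series converges locally uniformly, because $\mathcal G_0\in L^2(B)$. Each $\Lambda_j$, $j\ge1$, is a pole by Lemma \ref{L:origin}. Finally, $(1-\eta)\Phi-\psi_0$ is $s$-harmonic in $B$ and positive outside $B$, so $\mathcal R(0)<0$ by the maximum principle. The assertion follows.
\end{proof}

We now expand $J$ when the remainder has size $\mu^\gamma$.

\begin{lemma}\label{L:exp}
Let $\mu_k\to0$, $\lambda_k\to\lambda\notin\{\Lambda_j\}_{j\ge1}$ and $\mu_k^{-\gamma}w_k\to\psi_\lambda$ in $\X$. Then
\[
J(\lambda_k,\mu_k,w_k)=
\begin{cases}
\lambda_kD(\mu_k)+O(\mu_k^{2\gamma})&\text{if }n\ge4s,\\
\gamma c_0\,\mu_k^{2\gamma}\big(\mathcal R(\lambda)+o(1)\big)&\text{if }n<4s.
\end{cases}
\]
\end{lemma}
\begin{proof}
Since $\mu_k^{-\gamma}w_k$ converges in $L^{p+1}$ and $U_k$ concentrates, $\int_BU_k^{p-1}w_k^2\de x=o(\mu_k^{2\gamma})$. Also $\int_BU_k|w_k|^p\de x=O(\mu_k^{p\gamma})$. So the term containing $N$ in \eqref{J} is $o(\mu_k^{2\gamma})$, and
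\[
J=\lambda_kD(\mu_k)+\gamma\mu_k^{2\gamma}\Big(\int_B\big((\lambda\psi_\lambda+\varrho_0)\eta\Phi+\psi_\lambda\varrho_0\big)\de x+o(1)\Big).
\]
For $n<4s$ we conclude by \eqref{Dmu} and by \eqref{rep} with $v=\psi_\lambda$.
\end{proof}

To construct solutions we need a linear lemma. It relies on the nondegeneracy of the bubble \cite{DPS,CFW}: the radial solutions in $\D^s(\R^n)$ of $A\phi=f'(U_1)\phi$ are the multiples of $Z_1$.

\begin{lemma}\label{L:lin}
Let $\mu_k\to0$, and let $(\phi_k)_k$ be bounded in $\X$ with $(\phi_k,W_k)_s=0$. Assume that
\[
\phi_k-K(f'(V_k)\phi_k)=a_kW_k+h_k,
\]
where $a_k\in\R$ and $(h_k)_k$ converges in $\X$. Then $\phi_k-h_k\to0$ in $\X$.
\end{lemma}
\begin{proof}
The scalar product of the left-hand side with $W_k$ is $-\int_B\phi_k\dot\varrho_k\de x$, which tends to zero. As $W_k\rightharpoonup0$ and $\|W_k\|_s\to\|Z_1\|_s$, we get $a_k\to0$.

Apply the isometry $v\mapsto\mu_k^\gamma v(\mu_k\,\cdot)$ of $\D^s(\R^n)$. The images of $h_k$ tend weakly to zero, and those of $W_k$ tend strongly to $Z_1$. Hence any weak limit of the images of $\phi_k$ is a radial solution of the linearized equation orthogonal to $Z_1$, and so it is zero. Therefore $\int_BU_k^{p-1}\phi_k^2\de x\to0$. The conclusion follows from H\"older's inequality in the form
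\begin{equation}\label{holder}
|f'(V)\phi|_{p_*}^2\le C\int_BU^{p-1}\phi^2\de x .
\end{equation}
\end{proof}

We can now identify the blow-up values. For $n\ge4s$ the existence part uses a Lyapunov--Schmidt reduction around a bubble minus a small multiple of an eigenfunction, as Iacopetti and Vaira \cite{IV} did for the Laplacian (see also \cite{GLPY}).

\begin{theorem}\label{T3}
Let $s\in(0,1)$ and $2\le n<6s$. The set of blow-up values is
\begin{itemize}
\item[(i)] $\{0\}\cup\{\Lambda_j\,;\ j\ge1\}$, if $n\ge4s$;
\item[(ii)] the set of positive zeros of $\mathcal R$, if $n<4s$.
\end{itemize}
\end{theorem}
\begin{proof}
\noindent\textbf{Step 1.} \emph{A blow-up value $\bar\lambda$ which is not a radial eigenvalue belongs to the stated set.}

We keep the notation of Section 5. By Theorem \ref{T2}, $w_k\to0$ in $\X$. Let $\varepsilon_k^2:=\int_BU_k^{p-1}w_k^2\de x$. Splitting the integral at $r=L\mu_k$, we have for every $L>1$
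\[
\varepsilon_k^2\le C_L\,\mu_k^nY_1^2+C\|w_k\|_s^2\Big(\int_{|y|>L}U_1^{p+1}\de y\Big)^{\frac{2s}n}.
\]
By Proposition \ref{P:main}, $\mu_k^nY_1^2\le C\mu_k^{n-\gamma}=o(\mu_k^{2\gamma})$. Hence $\varepsilon_k=o(t_k)$, where $t_k:=\mu_k^\gamma+\|w_k\|_s$. By \eqref{holder} and \eqref{elem} it follows that
\begin{equation}\label{lineq}
(A-\lambda_k)w_k=\lambda_kV_k+\varrho_k+f'(V_k)w_k+N(V_k,w_k)=\mu_k^\gamma(\bar\lambda\eta\Phi+\varrho_0)+o(t_k)
\end{equation}
in $L^{p_*}(B)$. So far we have not used the assumption on $\bar\lambda$. Since $A-\bar\lambda$ is invertible on radial functions, \eqref{lineq} gives $t_k=O(\mu_k^\gamma)$, and then $\mu_k^{-\gamma}w_k\to\psi_{\bar\lambda}$ in $\X$.

We apply Lemma \ref{L:exp}, recalling that $J=0$. If $n\ge4s$ then $\mu^{2\gamma}=o(D(\mu))$ by \eqref{Dmu}, so $\bar\lambda=0$. If $n<4s$ then $\mathcal R(\bar\lambda)=0$, and $\bar\lambda>0$ because $\mathcal R(0)<0$.
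\medskip

\noindent\textbf{Step 2.} \emph{If $n<4s$, no radial eigenvalue is a blow-up value.}

Assume that $\bar\lambda=\Lambda_j$ is one. By \eqref{lineq} and the compactness of $K$ on $\X$, up to a subsequence $\mu_k^\gamma/t_k\to\theta$ and $w_k/t_k\to v$ in $\X$, where
\[
\theta+\|v\|_s=1,\qquad(A-\Lambda_j)v=\theta(\Lambda_j\eta\Phi+\varrho_0).
\]
Testing with $\varphi_j$ and using \eqref{rep} we get $\theta c_0\varphi_j(0)=0$. Hence $\theta=0$, and $v$ is a nonzero multiple of $\varphi_j$.

We claim that $\int_B|N(V_k,w_k)|U_k\de x=o(\mu_k^\gamma t_k)$. Fix $q$ with $\frac n{2s}<q<\frac n{2\gamma}$, so that $\Phi\in L^q(B)$. Let $\rho_k:=\mu_k^\gamma+|w_k|_\infty$. We first show that $\rho_k=O(t_k)$.

The Green function of $B$ is bounded by $C\Phi(x-y)$. For a radial $g\geq0$ supported in $B$, we split $\int\Phi(x-y)g(y)\de y$ according to whether $|x-y|\ge|x|/2$ or not. In the first region $|y|\le3|x-y|$. Hence
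\begin{equation}\label{green}
Kg(x)\le C\int_Bg\,\Phi\de y+C\sup_B\,r^{2s}g .
\end{equation}
Since $s>\frac n4\ge\frac12$, the embedding $H^s(\R)\subset L^\infty(\R)$ gives $r^\gamma|w_k|\le C\|w_k\|_s\to0$. Moreover, Step 2 of Proposition \ref{P:main} yields $Y_2\to0$. Indeed, there $\nu^{2s}Y_1^2+\lambda I_{3s}Y_1\to0$, because $Y_1\le C$. The two remaining terms come from $\int_B(w_k^2+|w_k|)\Phi\de x$, which tends to zero by Vitali's theorem. By \eqref{green} we conclude that $|K(|w_k|^{p-1})|_\infty\to0$.

By scaling, $|K(U_k^{p-1}\mathbf 1_{\{r>L\mu_k\}})|_\infty\le CL^{-2s}$ and $|K(U_k^{p-1})|_\infty\le C$. Now
\[
|Aw_k|\le C\big(U_k^{p-1}+|w_k|^{p-1}+1\big)|w_k|+C\mu_k^\gamma\Phi,
\]
and $K$ maps $L^q(B)$ into $L^\infty(B)$. We may take $q=2$, so that $|w_k|_q\le C\|w_k\|_s$. Fixing $L$ large and absorbing the small terms, we obtain
\[
|w_k|_\infty\le C\sup_{r\le L\mu_k}|w_k|+Ct_k .
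\]
The proof of Lemma \ref{L:symbol}(i) shows that $q_{s,\kappa}\ge c(1+|\xi|)^{2s}$. Therefore Step 1 of Proposition \ref{P:main} also gives $\|T_sw_k\|_{H^s(\R)}\le C(I_s+\mu_k^\gamma)\le C$. Thus $|w_k|\le Cr^s$, and the supremum above is $O(\mu_k^s)=o(\mu_k^\gamma)$. This proves that $\rho_k=O(t_k)$. Consequently
\[
\int_B|N(V_k,w_k)|U_k\de x\le Ct_k^2\int_B(U_k^{p-1}+U_k)\de x\le Ct_k^2\mu_k^\gamma,
\]
where we used $U^{p-1}\le C\mu^\gamma r^{-\gamma(p-2)}\Phi$. The claim follows.

Dividing $J=0$ by $\mu_k^\gamma t_k$, and using \eqref{J}, \eqref{Dmu} and $\theta=0$, we get in the limit
\[
0=\gamma\int_B(\Lambda_jv\,\eta\Phi+v\varrho_0)\de x=\gamma c_0v(0).
\]
This contradicts Lemma \ref{L:origin}.
\medskip

\noindent\textbf{Step 3.} \emph{Reduction of the existence part.}

If $n\ge4s$ and $0<\lambda<\Lambda_1$, the infimum of $(\|u\|_s^2-\lambda|u|_2^2)/|u|_{p+1}^2$ is less than $S_s$ by \cite{SV}. Hence it is attained, and by symmetrization it is attained at a radial function. Lemma \ref{L:small} then shows that $0$ is a blow-up value.

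Let now $\bar\lambda>0$ belong to the stated set. It suffices to find solutions $u=V_\mu+o(1)$ in $\X$, with $\mu\to0$ and $\lambda\to\bar\lambda$. Such functions tend to zero weakly but not in $L^{p+1}$, so they are unbounded in $L^\infty$.

Let $P$ be the $L^2$-projection onto the kernel of $A-\bar\lambda$ in $\X$. Let $\Pi$ be the orthogonal projection of $\X$ onto $W_\mu^\perp$. On $W_\mu^\perp$ define
\[
\mathcal L_\mu\phi:=\Pi\big[\phi-K\big(\bar\lambda\phi+P\phi+f'(V)\phi\big)\big],
\]
which is a compact perturbation of the identity. We claim that $\mathcal L_\mu^{-1}$ exists and is uniformly bounded for small $\mu$. Otherwise there are $\mu_k\to0$ and $\phi_k$ with $\|\phi_k\|_s=1$ and $\mathcal L_{\mu_k}\phi_k\to0$. By Lemma \ref{L:lin}, a subsequence converges in $\X$ to some $\phi\ne0$ with $(A-\bar\lambda)\phi=P\phi$. Testing with $P\phi$ gives $P\phi=0$. Then $\phi$ lies in the kernel, so $\phi=P\phi=0$, which is absurd.

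Observe that $u=V_\mu+w$ solves \eqref{BN} as soon as
\begin{equation}\label{proj}
\Pi\big[u-K(\lambda u+f(u))\big]=0
\end{equation}
and $J(\lambda,\mu,w)=0$.
\medskip

\noindent\textbf{Step 4.} \emph{Existence for $n<4s$ and $\mathcal R(\bar\lambda)=0$.}

Here $P=0$. For $u=V+\phi$ with $\phi\in W_\mu^\perp$, equation \eqref{proj} becomes
\[
\phi=\mathcal L_\mu^{-1}\Pi K\big[\lambda V+\varrho+(\lambda-\bar\lambda)\phi+N(V,\phi)\big].
\]
We have $|\lambda V+\varrho|_{p_*}\le C\mu^\gamma$. Fix a small $\delta>0$. For $|\lambda-\bar\lambda|\le\delta$ and small $\mu$, the right-hand side is a contraction of a ball $\|\phi\|_s\le C_1\mu^\gamma$. Its fixed point depends continuously on $\lambda$.

For fixed $\lambda$, Lemma \ref{L:lin} applied to $\mu^{-\gamma}\phi$ along subsequences shows that $\mu^{-\gamma}\phi\to\psi_\lambda$ in $\X$ as $\mu\to0$. By Lemmas \ref{L:robin} and \ref{L:exp}, $J(\lambda,\mu,\phi)$ has opposite signs at $\lambda=\bar\lambda\pm\delta$ when $\mu$ is small. Hence it vanishes in between. Since $\delta$ is arbitrarily small, $\bar\lambda$ is a blow-up value.
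\medskip

\noindent\textbf{Step 5.} \emph{Existence for $n\ge4s$ and $\bar\lambda=\Lambda_j$.}

As $\Lambda_j$ is simple, the Crandall--Rabinowitz theorem \cite{CR} applies in the radial subspace of $C(\overline B)$. It gives a continuous curve $(\lambda(t),v_t)$ of radial solutions to \eqref{BN}, with $\lambda(t)\to\Lambda_j$ and $v_t/t\to\varphi_j$ uniformly as $t\to0$. Let
\[
\tau_*:=\frac{\Lambda_j}{\gamma c_0\varphi_j(0)},\qquad t:=-\tau\,\mu^{-\gamma}D(\mu),\qquad\tau\in[\tau_*/2,2\tau_*].
\]
By \eqref{Dmu}, $t\to0$ and $\mu^\gamma/t\to0$ as $\mu\to0$. With $\ell(\phi):=\int_B\phi\varphi_j\de x$, we look for
\[
u=V+v_t+\phi,\qquad\lambda=\lambda(t)+\ell(\phi)/t,\qquad\phi\in W_\mu^\perp .
\]
Then \eqref{proj} becomes $\phi=\mathcal L_\mu^{-1}\Pi KQ(\phi)$, where
\[
Q(\phi):=\lambda V+\varrho+\ell(\phi)\Big(\frac{v_t}t-\varphi_j\Big)+(\lambda-\Lambda_j)\phi+f(u)-f(V)-f(v_t)-f'(V)\phi .
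\]
Since $n<6s$, both $|V|_{p_*}$ and $|V^{p-1}|_{p_*}$ are $O(\mu^\gamma)$. Hence $|Q(0)|_{p_*}\le C\mu^\gamma$ by \eqref{elem}. On any ball $\|\phi\|_s\le C_1\mu^\gamma$ we have $\lambda=\Lambda_j+o(1)$, and the Lipschitz constant of $Q$ with values in $L^{p_*}$ is $o(1)$, because $t\to0$ and $\mu^\gamma/t\to0$. So for small $\mu$ there is a fixed point $\phi=O(\mu^\gamma)$, continuous in $\tau$.

For $w=v_t+\phi$ we have, by \eqref{elem},
\[
\int_B|N(V,w)|U\de x\le Ct^2\int_B(U^{p-1}+U)\de x+C\|\phi\|_s^2\le C(t^2\mu^\gamma+\mu^{2\gamma})=o(|t|\mu^\gamma).
\]
Therefore \eqref{J}, \eqref{limits} and \eqref{rep} give
\[
\frac{J(\lambda,\mu,w)}{t\mu^\gamma}\to-\frac{\Lambda_j}\tau+\gamma\int_B(\Lambda_j\varphi_j\eta\Phi+\varphi_j\varrho_0)\de x=\Lambda_j\Big(\frac1{\tau_*}-\frac1\tau\Big).
\]
The limit has opposite signs at $\tau_*/2$ and $2\tau_*$. Thus, for every small $\mu$, $J$ vanishes for some $\tau$, and $\Lambda_j$ is a blow-up value.
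\end{proof}

\begin{thebibliography}{99}
\bibitem{AY} Adimurthi, S. L. Yadava, \emph{Elementary proof of the nonexistence of nodal solutions for the semilinear elliptic equations with critical Sobolev exponent}, Nonlinear Anal. 14 (1990).
\bibitem{AGGPV} A. L. Amadori, F. Gladiali, M. Grossi, A. Pistoia, G. Vaira, \emph{A complete scenario on nodal radial solutions to the Brezis--Nirenberg problem in low dimensions}, Nonlinearity 34 (2021).
\bibitem{ABP} F. V. Atkinson, H. Brezis, L. A. Peletier, \emph{Nodal solutions of elliptic equations with critical Sobolev exponents}, J. Differential Equations 85 (1990).
\bibitem{BrN} H. Brezis, L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983).
\bibitem{CS} X. Cabr\'e, Y. Sire, \emph{Nonlinear equations for fractional Laplacians, I}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014).
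\bibitem{CSS} G. Cerami, S. Solimini, M. Struwe, \emph{Some existence results for superlinear elliptic boundary value problems involving critical exponents}, J. Funct. Anal. 69 (1986).
\bibitem{CFW} S. Chen, R. L. Frank, T. Weth, \emph{Remainder terms in the fractional Sobolev inequality}, Indiana Univ. Math. J. 62 (2013).
\bibitem{CI1} G. Cora, A. Iacopetti, \emph{On the structure of the nodal set and asymptotics of least energy sign-changing radial solutions of the fractional Brezis--Nirenberg problem}, Nonlinear Anal. 176 (2018).
\bibitem{CI2} G. Cora, A. Iacopetti, \emph{Sign-changing bubble-tower solutions to fractional semilinear elliptic problems}, Discrete Contin. Dyn. Syst. 39 (2019).
\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971).
\bibitem{DPS} J. D\'avila, M. del Pino, Y. Sire, \emph{Nondegeneracy of the bubble in the critical case for nonlocal equations}, Proc. Amer. Math. Soc. 141 (2013).
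\bibitem{DIS} F. De Marchis, I. Ianni, A. Salda\~na, \emph{Asymptotic analysis and uniqueness of positive solutions to slightly subcritical fractional problems in symmetric domains}, arXiv:2611.28503.
\bibitem{DK} N. De Nitti, T. K\"onig, \emph{Critical functions and blow-up asymptotics for the fractional Brezis--Nirenberg problem in low dimension}, Calc. Var. Partial Differential Equations 62 (2023).
\bibitem{DKK} B. Dyda, A. Kuznetsov, M. Kwa\'snicki, \emph{Fractional Laplace operator and Meijer G-function}, Constr. Approx. 45 (2017).
\bibitem{FW} M. M. Fall, T. Weth, \emph{Second radial eigenfunctions to a fractional Dirichlet problem and uniqueness for a semilinear equation}, arXiv:2405.02120.
\bibitem{FLS} R. L. Frank, E. Lenzmann, L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. 69 (2016).
\bibitem{GLPY} Y. Guo, B. Li, A. Pistoia, S. Yan, \emph{The fractional Brezis--Nirenberg problems on lower dimensions}, J. Differential Equations 286 (2021).
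\bibitem{HS} V. Hern\'andez-Santamar\'ia, A. Salda\~na, \emph{Existence and convergence of solutions to fractional pure critical exponent problems}, arXiv:2102.08546.
\bibitem{IP} A. Iacopetti, F. Pacella, \emph{A nonexistence result for sign-changing solutions of the Brezis--Nirenberg problem in low dimensions}, J. Differential Equations 258 (2015).
\bibitem{IV} A. Iacopetti, G. Vaira, \emph{Sign-changing blowing-up solutions for the Brezis--Nirenberg problem in dimensions four and five}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 18 (2018).
\bibitem{IMS} A. Iannizzotto, S. Mosconi, M. Squassina, \emph{$H^s$ versus $C^0$-weighted minimizers}, NoDEA 22 (2015).
\bibitem{RS1} X. Ros-Oton, J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014).
\bibitem{RS2} X. Ros-Oton, J. Serra, \emph{The Pohozaev identity for the fractional Laplacian}, Arch. Ration. Mech. Anal. 213 (2014).
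\bibitem{RS3} X. Ros-Oton, J. Serra, \emph{The extremal solution for the fractional Laplacian}, Calc. Var. Partial Differential Equations 50 (2014).
\bibitem{SV} R. Servadei, E. Valdinoci, \emph{The Brezis--Nirenberg result for the fractional Laplacian}, Trans. Amer. Math. Soc. 367 (2015).
\end{thebibliography}

\end{document}
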